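\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Sun's double series for $1/\pi$]{Factorizations and specializations of Sun's double series for $1/\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper, Wan and Zudilin proved many conjectures of Z.-W.~Sun by restricting nine two-variable series to particular curves. We confirm their expectation that the unrestricted series factor into solutions of second-order equations. We show that exactly six of the nine have a closed form in holonomic functions of one variable, and we classify the specializations of order three. For the series behind Sun's Conjectures (2.10)--(2.28) we find all rational formulas for $1/\pi$ of CM type. There are twenty-five, three of them new.
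\end{abstract}

\maketitle
\allowdisplaybreaks
\numberwithin{equation}{section}

\section{Introduction}

Many of the conjectures of Z.-W.~Sun \cite{sun} have the form
\begin{equation}\label{pi}
(\theta+\ell)\,\Phi(x,z)=\frac{\gamma}{\pi},\qquad
\Phi(x,z)=\sum_{n=0}^\infty\binom{2n}{n}z^n\sum_{k=0}^n a(n,k)\,x^k,
\end{equation}
where $\theta=z\,\partial/\partial z$ and $x,z,\ell,\gamma$ are algebraic. S.~Cooper, J.~G.~Wan and W.~Zudilin \cite{cwz} studied the nine series $\Phi$ of Table~\ref{table1}. For each they recorded one or two curves in the $(x,z)$-plane on which $\Phi$ satisfies a third-order equation of modular origin, and they deduced the conjectures lying on those curves. They left the classification open. They also expected each unrestricted series to be a product of two solutions of second-order equations \cite[Section~9]{cwz}. Such products were known for $\cA$ \cite{cdm} and for the $\cE_i$ \cite{rs,wz}, and one has since been found for $\cG$ \cite{saga}.

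Our first aim is to replace the one-variable identities of \cite{cwz} by two-variable ones. We factor $\cH$, $\cB$ and $\cC$ explicitly (Theorems~\ref{thH}, \ref{thB} and~\ref{thC}) and reduce $\cD$ to $\cG$, so the expectation holds for all nine series. The formula for $\cC$ lets us determine all of its rational series for $1/\pi$ of CM type (Theorem~\ref{th25}).

Our second aim is the classification, Theorem~\ref{main}. Each series is a period of a family of surfaces, with a discriminant $d\in\{1,2,6\}$. Apart from finitely many degenerate curves, the specializations of order three are exactly the modular curves, and there are infinitely many. The six series with $d=1$ are algebraic multiples of products of two elliptic integrals. The other three cannot be expressed by any holonomic functions of one variable with algebraic arguments. Zudilin \cite{zud} had predicted hypergeometric product formulas for $\cB$ and $\cG$; the first prediction is thus true and the second false.

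We write $F(\lambda)={}_2F_1(\frac12,\frac12;1;\lambda)$. The transformations of Euler, Pfaff, Landen and Clausen, and Legendre's relation, are used freely; see \cite{agm}. Conjectures are numbered as in \cite{sun}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.45}
\caption{The nine series}\label{table1}
\begin{tabular}{|c|c|c|c|}
\hline
$\Phi$ & $a(n,k)$ & Conjectures & $d$\\ \hline\hline
$\cA$ & $\binom nk\binom{2k}k\binom{2n-2k}{n-k}$ & (2.4)--(2.9) & 1\\ \hline
$\cB$ & $\binom nk^2\binom{n+k}k$ & (2.1)--(2.3), (6.1), (6.2) & 1\\ \hline
$\cC$ & $\binom{2k}k^2\binom{2n-2k}{n-k}$ & (2.10)--(2.28) & 1\\ \hline
$\cE_1$ & $\binom nk^2\binom{2n-2k}{n-k}$ & (3.28), (3.$N'$) & 1\\ \hline
$\cE_2$ & $\binom nk^2\binom{2n-2k}{n}$ & (3.11)--(3.27) & 1\\ \hline
$\cE_3$ & $\binom{n+k}{2k}\binom{2k}k^2\binom{2n-2k}{n-k}\big/\binom{2n}n$ & (3.1)--(3.10) & 1\\ \hline
$\cD$ & $\binom{2k}k^2\binom k{n-k}$ & (6.3)--(6.13) & 2\\ \hline
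$\cG$ & $\binom nk\binom{n+k}n\binom{2k}k$ & (VII1)--(VII7) & 2\\ \hline
$\cH$ & $\binom nk\binom{n+2k}n\binom{2k}k$ & (5.1)--(5.10) & 6\\ \hline
\end{tabular}
\end{table}

\section{The series $\cH$: Discriminant 6}

In \cite[Section~2]{cwz} the restriction $\cH(x,x)$ is identified with a modular form of level~10. Here we fix any $z$ with $0<|z|<1/8$ and let $x$ vary. Put
\begin{gather*}
u=4z,\qquad \alpha=1-u,\qquad w=\frac{108xz}{(1-4z)^3},\qquad \vartheta=x\frac{\d}{\d x},\\
c_1=\frac{2(u-1)}{1+2u},\qquad c_2=\frac{3}{1+2u},\qquad
p_1=\frac{u(u-2)}{72},\qquad p_2=\frac{8+8u-u^2}{216},\\
\beta=2(p_1-p_2)=\frac{(u-4)(1+2u)}{54},\qquad \rho=-\frac{4\alpha^3}{27u}=-\frac{4x}{w}.
\end{gather*}
For $k\ge0$ let
\begin{gather*}
I_n=I_n(k)=\frac1\pi\int_0^1 t^{k-1/2}(1-t)^{-1/2}(\alpha+ut)^{2k-1+n}\,\d t,\\
\phi_k=I_1,\qquad \psi_k=k(I_1-I_0),\qquad \chi_k=k\bigl(I_1-\tfrac23\alpha I_0\bigr),
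\end{gather*}
so that
\begin{equation}\label{lin}
k\phi_k=c_1\psi_k+c_2\chi_k.
\end{equation}
Let $\phi=\sum_k(\frac13)_k(\frac23)_k\,\phi_kw^k/k!^2$, and form $\psi$ and $\chi$ from $\psi_k$ and $\chi_k$ in the same way.

\begin{Lemma}\label{H1}
We have $\phi=\sqrt{1-4z}\,\cH(x,z)$.
\end{Lemma}

\begin{proof}
Summing over $n$ first gives
$$
\cH=\sum_{k=0}^\infty\frac{(2k)!\,(3k)!}{k!^5}(xz)^k\,{}_2F_1\bigl(k+\tfrac12,3k+1;k+1;u\bigr).
$$
By Euler's transformation the ${}_2F_1$ equals $\alpha^{-3k-1/2}\,{}_2F_1(-2k,\frac12;k+1;u)$. By Euler's integral this is $\alpha^{-3k-1/2}\,k!\,\phi_k/(\frac12)_k$.
\end{proof}

\begin{Lemma}\label{H2}
For $k\ge0$,
\begin{align*}
(k+\tfrac13)(k+\tfrac23)\psi_{k+1}&=(k+\tfrac12)\bigl((k+1)\rho\psi_k+2p_1\phi_k+\beta c_2\chi_k\bigr),\\
(k+\tfrac13)(k+\tfrac23)\chi_{k+1}&=(k+\tfrac12)\bigl((k+1)\chi_k+2p_2\phi_k-\beta c_1\psi_k\bigr).
\end{align*}
\end{Lemma}

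\begin{proof}
Integrating the derivative of $t^{k+1/2}(1-t)^{1/2}(\alpha+ut)^{2k+n}$ gives
$$
(3k+n+1)I_{n+2}=\bigl(3k+n+\tfrac12+(2k+n+\tfrac12)\alpha\bigr)I_{n+1}-(2k+n)\alpha I_n.
$$
Since $uI_n(k+1)=I_{n+3}-\alpha I_{n+2}$, the case $n=2$ yields
\begin{align*}
3u\psi_{k+1}&=(k+1)\alpha I_2-\bigl(\tfrac12+(k+\tfrac12)\alpha\bigr)I_3,\\
3\chi_{k+1}&=(3k+\tfrac52)I_3-2(k+1)\alpha I_2.
\end{align*}
The case $n=1$ turns these into
\begin{align*}
3u(3k+2)\psi_{k+1}&=(k+\tfrac12)\bigl\{\bigl(\alpha-\tfrac32-(2k+\tfrac32)\alpha^2\bigr)I_2+\alpha\bigl(1+(2k+1)\alpha\bigr)\phi_k\bigr\},\\
3(3k+2)\chi_{k+1}&=(k+\tfrac12)\bigl\{\bigl(9k+\tfrac{15-\alpha}2\bigr)I_2-(6k+5)\alpha\phi_k\bigr\}.
\end{align*}
The case $n=0$ reads
$$
(3k+1)I_2=2\alpha\psi_k+\bigl(3k+\tfrac{1+\alpha}2\bigr)\phi_k=3\chi_k+\bigl(2k\alpha+\tfrac{1+\alpha}2\bigr)\phi_k.
$$
Multiply the two preceding formulas by $3k+1$ and substitute the first and second of these expressions, respectively. Inside the braces the terms in $k^2\phi_k$ cancel. Removing $k\phi_k$ by \eqref{lin} gives the result.
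\end{proof}

\begin{Theorem}\label{thH}
Let $g=\sqrt{c_2/(1-w)}$, $h=\sqrt{-c_1/(1+4x)}$ and
$$
A_\pm=\begin{pmatrix}\pm\frac12\beta wgh&\frac12(g\pm h)\\[2pt] w(p_2g\mp p_1h)&\mp\frac12\beta wgh\end{pmatrix}.
$$
The system $\vartheta Y=A_\pm Y$ has a unique power series solution $Y_\pm$ with $Y_\pm(0)=(1,0)^{\mathsf T}$. If $y_\pm$ is its first component, then near $x=0$
$$
\cH(x,z)=\frac{y_+\,y_-}{\sqrt{1-4z}}.
$$
Each factor $y_\pm$ satisfies a second-order linear equation with algebraic coefficients.
\end{Theorem}

\begin{proof}
Define $\phi^*$ by $\vartheta\phi^*=w(c_1p_1\psi+c_2p_2\chi)$ and $\phi^*(0)=0$. Comparing coefficients of $w^{k+1}$ and using \eqref{lin}, we see that Lemma~\ref{H2} is equivalent to
\begin{align*}
(1+4x)\vartheta\psi+2x\psi&=\phi^*+w(p_1\phi+\beta c_2\chi),\\
(1-w)\vartheta\chi-\tfrac12w\chi&=\phi^*+w(p_2\phi-\beta c_1\psi).
\end{align*}
With $\xi=c_2\chi/g$ and $\zeta=c_1\psi/h$ we therefore have
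\begin{align*}
\vartheta\phi&=g\xi+h\zeta, & \vartheta\xi&=g(\phi^*+wp_2\phi-\beta wh\zeta),\\
\vartheta\phi^*&=w(p_2g\xi+p_1h\zeta), & \vartheta\zeta&=-h(\phi^*+wp_1\phi+\beta wg\xi).
\end{align*}
These four equations say that
$$
\vartheta M=A_+M+MA_-^{\mathsf T},\qquad\text{where}\quad
M=\begin{pmatrix}\phi&\xi-\zeta\\ \xi+\zeta&2\phi^*\end{pmatrix}.
$$
The matrices $A_\pm(0)$ are nilpotent and annihilate $(1,0)^{\mathsf T}$. Hence $Y_\pm$ exist and are unique, and a power series solution of the equation for $M$ is determined by its constant term. The matrix $Y_+Y_-^{\mathsf T}$ is a solution with the same constant term as $M$, so it equals $M$. Now apply Lemma~\ref{H1}. Eliminating the second component of $Y_\pm$ gives the last assertion.
\end{proof}

\section{The series $\cB$: Discriminant 1}

The next lemma restates Bailey's reduction of Appell's function $F_4$. Write $\Delta_a=a^{-1}\partial_a\,a\,\partial_a$.

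\begin{Lemma}\label{bailey}
Define $\lambda,\mu$ by $\lambda\mu=c^2/a^2$ and $(1-\lambda)(1-\mu)=b^2/a^2$. Then both $\Psi=a^{-1}F(1-\lambda)F(\mu)$ and $\Psi=a^{-1}F(\lambda)F(\mu)$ satisfy $\Delta_a\Psi=\Delta_b\Psi=\Delta_c\Psi$.
\end{Lemma}

\begin{proof}
By \cite[Section~9.6]{bailey}, near $(\lambda,\mu)=(1,0)$,
$$
a^{-1}F(1-\lambda)F(\mu)=\sum_{m,n\ge0}\frac{(\frac12)_{m+n}^2}{m!^2\,n!^2}\,\frac{c^{2m}b^{2n}}{a^{2m+2n+1}},
$$
and the equations follow on comparing coefficients. Continuation around $\lambda=0$ adds a non-zero multiple of $F(\lambda)$ to $F(1-\lambda)$.
\end{proof}

\begin{Theorem}\label{thB}
Let $s$ and $t/s$ be small, and put
$$
x=\frac{(s-t)^6}{16st(1-s^4)(1-t^4)},\qquad z=\frac{st(1-s^4)(1-t^4)}{(s+t)^2(1-s^2t^2)^2}.
$$
Then
\begin{equation}\label{eqB}
\cB(x,z)=\frac{(s+t)(1-s^2t^2)}{s-t}\,F(s^4)\,F(t^4).
\end{equation}
\end{Theorem}

\begin{proof}
The map $(t/s,s^4)\mapsto(z,xz)$ is biholomorphic at the origin. So the right-hand side of \eqref{eqB} has an expansion $\sum c_{j,k}z^j(xz)^k$, and setting $t=0$ gives $c_{0,k}=\binom{2k}k^2$. The coefficients of $\cB$ have these initial values and satisfy
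\begin{equation}\label{recB}
(j+1)^2c_{j+1,k}=2(2j+2k+1)(j+2k+1)\,c_{j,k}.
\end{equation}
It therefore suffices to prove \eqref{recB} for the right-hand side.

Let $\sigma=(a+b+c)/2$, $P=abc$ and $Q=(\sigma-a)(\sigma-b)(\sigma-c)$. At
$$
(a,b,c)=\bigl(-(1+s^2)(1+t^2),\ (1-s^2)(1-t^2),\ 4st\bigr)
$$
we have
$$
\sigma=-(s-t)^2,\quad Q=(s+t)^2(1-s^2t^2)^2,\quad z=-\frac P{4Q},\quad xz=-\frac{\sigma^3}{16Q}.
$$
Also $\lambda=4s^2/(1+s^2)^2$ and $\mu=4t^2/(1+t^2)^2$, so Landen's transformation gives $\Psi=a^{-1}F(\lambda)F(\mu)=-F(s^4)F(t^4)$. By homogeneity, $\Psi$ is a constant multiple of
$$
\sum_{j,k}\frac{c_{j,k}}{(-4)^j(-16)^k}\,M_{j,k},\qquad M_{j,k}=P^j\sigma^mQ^{-n},
$$
where $m=3k+\frac12$ and $n=j+k+\frac12$.

Write $\langle f\rangle$ for the cyclic sum of $f(a)/((a-b)(a-c))$. Partial fractions give $\langle1\rangle=\langle a\rangle=0$ and
$$
\Bigl\langle\frac1a\Bigr\rangle=\frac1P,\qquad
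\Bigl\langle\frac1{\sigma-a}\Bigr\rangle=\frac1Q,\qquad
\Bigl\langle\frac1{(\sigma-a)^2}\Bigr\rangle=\frac{P+Q}{\sigma Q^2}.
$$
By Lemma~\ref{bailey}, the operator $\mathcal L=\langle a\Delta_a\rangle$ annihilates $\Psi$. For $M=M_{j,k}$,
$$
\partial_a\log M=\frac ja+\frac n{\sigma-a}+\frac{(m-n)Q-nP}{2\sigma Q},
$$
and $\partial_a^2\log M+j/a^2$ is symmetric in $a,b,c$. Hence
\begin{align*}
\frac{\mathcal LM}{M}&=\bigl\langle a(\partial_a\log M)^2\bigr\rangle+\bigl\langle a\,\partial_a^2\log M+\partial_a\log M\bigr\rangle\\
&=\frac{j^2}P+\frac{n(2j+m-n)}Q+\frac nQ=\frac{j^2}P+\frac{n(j+2k+1)}Q.
\end{align*}
Since $Q/P=-1/(4z)$, the equation $\mathcal L\Psi=0$ is \eqref{recB}.
\end{proof}

\begin{Remark}
Let $q=e^{2\pi i\tau}$ and $s(\tau)=\sum_nq^{(n+1/2)^2}/\sum_nq^{n^2}$, a Hauptmodul for $\Gamma(4)$. Since $s(1-s^4)F(s^4)^3=2\eta(\tau)^6$, the choice $s=s(\tau_1)$, $t=s(\tau_2)$ turns \eqref{eqB} into
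$$
x^{1/6}z^{1/2}\,\cB(x,z)=\eta(\tau_1)^2\,\eta(\tau_2)^2.
$$
This produces specializations absent from \cite{cwz}. The modular group acts through $s\mapsto is$ and $s\mapsto(1-s)/(1+s)$, and $x,z$ are unchanged when either map is applied to both $s$ and $t$. For $\tau_2=13\tau_1$, therefore, $x$ and $1/z$ are invariant under $\Gamma_0(13)$ and the Fricke involution, with no poles in the upper half-plane. So they are polynomials in the Hauptmodul $h=q^{-1}+3+12q+28q^2+\cdots$. The expansions $x=q^{-2}+6q^{-1}+33+\cdots$ and $1/z=q^{-3}+14q^{-2}+101q^{-1}+520+\cdots$ give the level~13 curve $x=h^2$, $1/z=(h+1)(h+2)^2$.
\end{Remark}

\section{The series $\cC$ and $\cA$: Discriminant 1}

The series $\cC$ is a power series in $u=16z$ and $v=64xz$:
$$
\cC=\sum_{k=0}^\infty\frac{(\frac12)_k^3}{k!^3}\,v^k\,{}_2F_1\bigl(k+\tfrac12,\tfrac12;k+1;u\bigr).
$$
Its domain of convergence is $|u|,|v|<1$, and $\theta=u\,\partial_u+v\,\partial_v$.

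\begin{Theorem}\label{thC}
Let
$$
u=\frac{(p+r)^2}{(1+pr)^2},\qquad v=\frac{4pr}{(1+pr)^2}.
$$
Near $(p,r)=(0,0)$ we have $\cC=(1+pr)F(p^2)F(r^2)$. Near $(p,r)=(1,0)$ we have $\cA\bigl(\frac v{1-u},\frac{1-u}{16}\bigr)=(1+pr)F(1-p^2)F(r^2)$.
\end{Theorem}

\begin{proof}
Each right-hand side has an expansion $\sum_kf_k(u)v^k$. In the first case it is a power series in $(p+r)^2$ and $pr$, so $f_k$ is holomorphic at $u=0$. In the second, $f_k$ is holomorphic at $u=1$.

In Lemma~\ref{bailey} take $\lambda=p^2$, $\mu=r^2$ and $c/a=pr$. Then $y=1-u=b^2/(a+c)^2$, $v=4ac/(a+c)^2$ and $\Psi=(a+c)^{-1}\sum f_kv^k$. The operator $(a^2\Delta_a-c^2\Delta_c)/(a^2-c^2)-\Delta_b$ annihilates $\Psi$, and it sends $(a+c)^{-1}v^ky^j$ to
$$
(a+c)^{-3}v^k\bigl((2j+2k+1)(2j+1)y^j-4j^2y^{j-1}\bigr).
$$
So $f_k$ satisfies the hypergeometric equation in $y$ with parameters $(k+\frac12,\frac12;1)$. It is a multiple of ${}_2F_1(k+\frac12,\frac12;k+1;u)$ in the first case, and of ${}_2F_1(k+\frac12,\frac12;1;y)$ in the second. Putting $r=-p$ and using Clausen's formula gives the first multiplier, $(\frac12)_k^3/k!^3$. Putting $p=1$ and using Landen's transformation gives the second, $(\frac12)_k^2/k!^2$. The resulting series are $\cC$ and $\cA$.
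\end{proof}

\begin{Remark}
The formula for $\cA$ is a known reduction of Appell's $F_2$; see \cite{cdm}. The formula for $\cC$ was suggested by Durand's product formula for Legendre functions of the second kind \cite{durand}, in degree $-1/2$.
\end{Remark}

Put $m=pr$, $g(\lambda)=\lambda F'(\lambda)/F(\lambda)$ and $\Pi=1/(\pi F(p^2)F(r^2))$. Since $x$ is constant on the ray $(tp,tr)$, differentiation along that ray gives
\begin{equation}\label{dC}
(1-m)\,\theta\cC=\bigl\{m+(1+m)\bigl(g(p^2)+g(r^2)\bigr)\bigr\}\,\cC.
\end{equation}
At every point where we use Theorem~\ref{thC} and \eqref{dC}, we have $|p|,|r|<1$, and $|u|,|v|<1$ along the ray for $0\le t\le1$. So both hold there by continuation.

Changing $r$ to $-r$ multiplies $\cC$ by $\sqrt{1-v}$. It follows that, for $0\le u<1$ and $0<v<\frac12$, any identity \eqref{pi} for $\cC$ has a companion given by
\begin{equation}\label{comp}
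(u,v,\ell,\gamma)\mapsto\Bigl(\frac{u-v}{1-v},\ \frac{-v}{1-v},\ (1-v)\ell+\frac v2,\ (1-v)^{3/2}\gamma\Bigr).
\end{equation}
We need three relations for $g$:
\begin{gather}
(1-\lambda)g(\lambda)+\lambda g(1-\lambda)=\frac1{\pi F(\lambda)F(1-\lambda)},\label{leg}\\
g\Bigl(\frac\lambda{\lambda-1}\Bigr)=(1-\lambda)g(\lambda)-\frac\lambda2,\label{pfaff}\\
2(1-p)g(p^2)+2(1-r)g(r^2)=\Pi-m\qquad\text{if}\quad p+r+pr=1.\label{line}
\end{gather}
The first is Legendre's relation, and the second is the logarithmic derivative of Pfaff's transformation. The third holds for $r$ in the right half of the unit disc. It follows from \eqref{leg} on differentiating Landen's formula $F(p^2)=\frac12(1+r)F(1-r^2)$.

Call $(x,z)$ a \emph{CM point} of $\cC$ if the Legendre curves with parameters $p^2$ and $r^2$ have complex multiplication by orders in the same field. Write $S_n(y)=\sum_k\binom{2k}k^2\binom{2n-2k}{n-k}y^{n-k}$.

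\begin{Theorem}\label{th25}
The series $\cC$ has exactly $25$ CM points with $x,z\in\Q^\times$ and $|u|,|v|<1$. Each carries a series for $1/\pi$. These series are Conjectures \textup{(2.10)--(2.28)}, the three series proved in \cite{sun2} that are quoted after them in \cite{sun}, and
\begin{align}
\sum_{n=0}^\infty\frac{12n+1}{100^n}\binom{2n}nS_n\Bigl(\frac94\Bigr)&=\frac{75}{4\pi},\tag{N1}\label{N1}\\
\sum_{n=0}^\infty\frac{33n-13510}{627328^n}\binom{2n}nS_n(39204)&=\frac{63713\sqrt{58}}{3\pi},\tag{N2}\label{N2}\\
\sum_{n=0}^\infty\frac{1508n-617303}{(-627264)^n}\binom{2n}nS_n(-39200)&=\frac{7389954}{\pi}.\tag{N3}\label{N3}
\end{align}
\end{Theorem}

\begin{proof}
\emph{The points.} Put $w_1=4p^2/(1-p^2)^2$, $w_2=4r^2/(1-r^2)^2$, $\sigma=v/(1-u)$ and $\kappa=(1+u-v)/(1-u)$. Then
\begin{gather*}
w_1w_2=\sigma^2,\qquad(1+w_1)(1+w_2)=\kappa^2,\\
u=\frac{\kappa+\sigma-1}{\kappa+\sigma+1},\qquad v=\frac{2\sigma}{\kappa+\sigma+1}.
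\end{gather*}
At a rational point, then, $w_1$ and $w_2$ are rational or conjugate quadratic, and both products above are rational squares.

The function $w$ is a Hauptmodul for $\Gamma_0(2)$. It describes a $2$-isogeny between curves with $j$-invariants $64(4+w)^3/w^2$ and $64(1+4w)^3/w$, and $1/w$ describes the dual isogeny. Both endomorphism rings must have class number at most two, and their discriminants are $(D,4D)$ or $(D,D)$. The known list of such orders (see \cite{stark}) and their classical invariants give the following values, up to $w\mapsto1/w$.

In the case $(D,4D)$, the discriminants $D=-3,-4,-7$ give $w=-4,8,-64$. The discriminants $D=-8,-12,-15,-16,-28$ give the roots of
\begin{gather*}
w^2-112w-64,\qquad w^2-832w+256,\qquad w^2+3008w+4096,\\
w^2-4480w-512,\qquad w^2-259072w+4096.
\end{gather*}
The first and fourth polynomials are excluded by their negative constant terms.

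In the case $(D,D)$, the order has an invertible ideal of norm two. For $D=-4,-8$ we get $w=-1,1$, and for $D=-7$ we get $64w^2+47w+64=0$. For $D=-15$ the four points are conjugate, so $w$ has degree four. The remaining values are expressed by Weber's class invariants \cite{agm,ram}. For $D=-4N$ with $N=5,9,13,25,37$, we have $w=-G_N^{\pm24}$, so $\kappa^2<0$. For $N=6,10,18,22,58$, we have $w=g_N^{\pm24}$ and $|\kappa|=g_N^{12}+g_N^{-12}=6,18,98,198,19602$.

No two distinct rational values belonging to the same field satisfy both square conditions. So either $w_1=w_2$ is rational, or $(|\sigma|,|\kappa|)$ is one of the twelve pairs in Table~\ref{table2}. The conditions $0<|u|<1$ and $|v|<1$ read
$$
0<\kappa+\sigma\ne1,\qquad 2|\sigma|<\kappa+\sigma+1.
$$
Testing the four choices of signs in each case leaves the 25 points in the table.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
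\caption{The rational CM points of $\cC$}\label{table2}
\begin{tabular}{|c|c|c|}
\hline
$(|\sigma|,|\kappa|)$ & $(u,v)$ & Series\\ \hline\hline
$(1,\frac98)$ & $(\frac9{25},\frac{16}{25})$ & \eqref{N1}\\ \hline
$(1,6)$ & $(\frac34,\frac14)$, $(\frac23,-\frac13)$ & (2.14), (2.13)\\ \hline
$(1,18)$ & $(\frac9{10},\frac1{10})$, $(\frac89,-\frac19)$ & (2.19), (2.17)\\ \hline
$(1,98)$ & $(\frac{49}{50},\frac1{50})$, $(\frac{48}{49},-\frac1{49})$ & (2.24), (2.23)\\ \hline
$(1,198)$ & $(\frac{99}{100},\frac1{100})$, $(\frac{98}{99},-\frac1{99})$ & (2.26), (2.25)\\ \hline
$(1,19602)$ & $(\frac{9801}{9802},\frac1{9802})$, $(\frac{9800}{9801},-\frac1{9801})$ & \eqref{N2}, \eqref{N3}\\ \hline
$(16,33)$ & $(\frac{24}{25},\frac{16}{25})$ & (2.12)\\ \hline
$(\frac1{16},\frac{33}{16})$ & $(\frac9{25},\frac1{25})$, $(\frac13,-\frac1{24})$ & (2.20), (2.18)\\ \hline
$(64,33)$ & none & \\ \hline
$(\frac1{64},\frac{33}{64})$ & $(-\frac{15}{49},\frac1{49})$, $(-\frac13,-\frac1{48})$ & (2.21), (2.22)\\ \hline
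$(64,513)$ & $(\frac{288}{289},\frac{64}{289})$, $(\frac{224}{225},-\frac{64}{225})$ & (2.16), (2.15)\\ \hline
$(\frac1{64},\frac{513}{64})$ & $(\frac{225}{289},\frac1{289})$, $(\frac79,-\frac1{288})$ & (2.28), (2.27)\\ \hline
$w_1=w_2$ & $u=v=\frac89,\ -\frac13$;\quad $\frac12,\ \frac19,\ -\frac1{63}$ & (2.10), (2.11);\ \cite{sun2}\\ \hline
\end{tabular}
\end{table}

\emph{The series.} Conjecture (2.10) was proved by Meurman \cite{meurman}, and Conjectures (2.12)--(2.14), (2.18) and (2.20)--(2.22) were proved in \cite{cwz}. We treat the others.

Ramanujan's series \cite[Eqs.~(41)--(44)]{ram} are
$$
\sum_{n=0}^\infty(n+\ell_N)\frac{(\frac14)_n(\frac12)_n(\frac34)_n}{n!^3}\,\xi^{2n}=\frac1{\pi\sqrt{N(1-\xi^2)}},
$$
where
$$
(N,1/\xi,\ell_N)=(10,9,\tfrac1{10}),\ (18,49,\tfrac3{40}),\ (22,99,\tfrac{19}{280}),\ (58,9801,\tfrac{1103}{26390}).
$$
Let $r$ be the singular modulus with $F(1-r^2)=\sqrt N\,F(r^2)$, and let $p=(1-r)/(1+r)$. Then $\xi=4r(1-r^2)/(1+r^2)^2=4m/(1-m)^2$, and ${}_3F_2(\frac14,\frac12,\frac34;1,1;\xi^2)=(1+r^2)F(r^2)^2$. Differentiating this last identity converts Ramanujan's series into
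$$
2(1-r)g(r^2)=\frac\Pi2-\frac{mr+\ell_N(1+m)(p-r)}{1-m}.
$$
Together with \eqref{line} this gives
$$
8m\bigl(g(p^2)+g(r^2)\bigr)=(1+m)(\Pi-m)+(1-\xi)(1-m)\bigl(2\ell_N(1+m)-m\bigr).
$$
By \eqref{dC}, identity \eqref{pi} holds with
$$
u=\frac1{1+\xi},\quad v=\frac\xi{1+\xi},\quad
\ell=\frac{1-\xi}4-\ell_N\frac{1-\xi^2}\xi,\quad\gamma=\frac{(1+\xi)^{3/2}}{2\xi}.
$$
This proves Conjectures (2.19), (2.24), (2.26) and the series \eqref{N2}. Their companions under \eqref{comp} are (2.17), (2.23), (2.25) and \eqref{N3}.

Next let $k,k'>0$ be given by $k^2=1-k'^2=(8-3\sqrt7)/16$, so that $kk'=1/16$ and $F(k'^2)=\sqrt7\,F(k^2)$. Put $\Pi_0=1/(\pi F(k^2)F(k'^2))$. Ramanujan's series $\sum(n+\frac5{42})\binom{2n}n^3/4096^n=8/(21\pi)$ \cite[Eq.~(29)]{ram}, Clausen's formula and \eqref{leg} give
$$
k'^2g(k^2)=\frac{\Pi_0}2-\frac{5\sqrt7}{224},\qquad k^2g(k'^2)=\frac{\Pi_0}2+\frac{5\sqrt7}{224}.
$$
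For $(p,r)=(k',k)$ we get $g(p^2)+g(r^2)=128\,\Pi_0+15$, and \eqref{dC} becomes Conjecture (2.16). For $(p,r)=(\frac{1-k}{1+k},\frac{1-k'}{1+k'})$, Landen's transformation gives $g(p^2)=\frac k2g(k'^2)-\frac{1-k}4$, and likewise for $r$. Hence
$$
g(p^2)+g(r^2)=3\sqrt2\,\Pi_0+\frac{\sqrt2-1}2,\qquad\Pi_0\,\cC=\frac{17}{32\pi},
$$
and \eqref{dC} becomes Conjecture (2.28). The companions are (2.15) and (2.27).

At $(u,v)=(0,\frac14)$, identity \eqref{pi} holds with $(\ell,\gamma)=(\frac16,\frac23)$ by \cite[Eq.~(28)]{ram}. Its companion is Conjecture (2.11).

Finally, let $p,r=(3\pm i\sqrt7)/8$. Then $p+r+pr=1$ and $r^2=p^2/(p^2-1)$, so \eqref{pfaff} and \eqref{line} both apply. They give $g(p^2)+g(r^2)=\frac34\Pi-\frac14$, and \eqref{dC} becomes \eqref{N1}.
\end{proof}

\begin{Remark}
The same enumeration applies to $\cA$, with $x=\sigma$ and $1/z=8(\kappa+\sigma+1)$. Its inner sum is $4^n$ times the mean of $(\sin^2\varphi_1+x\sin^2\varphi_2)^n$, so the convergence condition is $16|z|\max(1,|x|,|1+x|)<1$. For $|x|>1$ this leaves $(\sigma,\kappa)=\pm(16,33)$ and $(\pm64,\pm513)$. Since $\cA(x,z)=\cA(1/x,xz)$, Conjectures (2.4)--(2.9) account for all the convergent rational CM points with $x\ne0,\pm1$.
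\end{Remark}

\section{The series $\cE_i$, $\cD$ and $\cG$: Discriminants 1 and 2}\label{rest}

Let $L(y,t)=\sum_k\binom{2k}k^2P_{2k}(y)t^k$, where $P_n$ is the Legendre polynomial. Wan and Zudilin \cite{wz} proved that, near $X=Y=1$,
$$
L\biggl(\frac{(X+Y)(1-XY)}{(X-Y)(1+XY)},\frac{(X-Y)^2}{16(1+XY)^2}\biggr)=\frac{1+XY}2F(1-X^2)F(1-Y^2).
$$
This factors the three series $\cE_i$, because
\begin{gather*}
\cE_1=\frac1{\sqrt{1-4xz}}\,L\Bigl(\frac1{\sqrt{1-4xz}},\frac z{1-4xz}\Bigr),\qquad
\cE_2=L\bigl(\sqrt{1+4xz},z\bigr),\\
\cE_3=\frac1{\sqrt{1-4z}}\,L\Bigl(\frac{1-2z}{\sqrt{1-4z}},\frac{xz}{1-4z}\Bigr).
\end{gather*}
The first two formulas are in \cite[Section~9]{cwz} and \cite[Proposition~2.1]{rs}. For the third, summing over $n$ produces ${}_2F_1(2k+1,\frac12;1;4z)$, whose Euler integral is Laplace's integral for $P_{2k}$.

For any $\Phi$, let $f(t)=\sum_{n,k}a(n,k)x^kt^n$. If $4|z|<\varepsilon$ and $\varepsilon$ is small, then
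\begin{equation}\label{int}
\Phi=\frac1{2\pi i}\oint_{|t|=\varepsilon}\frac{f(t)\,\d t}{\sqrt{t(t-4z)}}.
\end{equation}
By the binomial theorem, the functions $f$ for $\cD$, $\cG$ and $\cH$ are
\begin{equation}\label{inner}
F\bigl(16xt(1+t)\bigr),\qquad\frac{F\bigl(\frac{16xt}{(1-t)^2}\bigr)}{1-t},\qquad
\frac{{}_2F_1\bigl(\frac13,\frac23;1;\frac{27xt}{(1-t)^3}\bigr)}{1-t}.
\end{equation}
The substitution $t\mapsto t/(1+t)$ in \eqref{int} gives
\begin{equation}\label{DG}
\cG(x,z)=\frac1{\sqrt{1-4z}}\,\cD\Bigl(x,\frac z{1-4z}\Bigr).
\end{equation}
Van Hoeij, van Straten and Zudilin \cite[Theorem~1]{saga} wrote $\cG$ as an algebraic multiple of a product of two hyperelliptic integrals, each satisfying a second-order equation for fixed $z$. By \eqref{DG} the same is true of $\cD$. All nine series have now been factored.

\section{Closed forms and specializations}

We first attach a Zariski open subset $S$ of the $(x,z)$-plane to each series. When $d=1$ we have $\Phi=R\,F(\lambda_1)F(\lambda_2)$, with $R,\lambda_1,\lambda_2$ algebraic over $\Q(x,z)$. Choose $S$ so that, on a finite \'etale cover, these functions are regular, $R\ne0$, $\lambda_i\ne0,1$, and $(\lambda_1,\lambda_2)$ are local coordinates. For $\cD$ and $\cH$ consider, respectively, the elliptic curves
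\begin{equation}\label{ell}
Y^2=X(X-1)\bigl(X-16xt(1+t)\bigr),\qquad Y^2+(1-t)XY+xtY=X^3.
\end{equation}
Let $S$ be the set where $x\ne0,-\frac14$ and the curve with $t=4z$ is smooth. The case of $\cG$ is carried over from $\cD$ by \eqref{DG}.

\begin{Lemma}\label{K3}
Over a finite \'etale cover of $S$ there are a smooth projective family of surfaces and a nowhere vanishing relative $2$-form $\Omega$, both defined over $\overline\Q$, with the following properties.
\begin{enumerate}
\item[(i)] The orthogonal complement $T\subset H^2(\mathbb Z)$ of certain divisor classes has signature $(2,2)$ and determinant $d$ modulo squares.
\item[(ii)] $\Phi=(2\pi i)^{-2}(\Omega,e)$ for some non-zero $e\in T$ with $(e,e)=0$.
\item[(iii)] The period map has discrete fibres.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $d=1$ take the product of the Legendre curves with parameters $\lambda_1,\lambda_2$. Let $T=H^1\otimes H^1$, and let $e$ be a product of two cycles.

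For $\cD$ and $\cH$, regard \eqref{ell} as elliptic surfaces over the $t$-line. Their discriminants are constant multiples of $t^2(1+t)^2(1-16xt(1+t))^2$ and $t^3((1-t)^3-27xt)$. Their singular fibres are $4I_2+I_4$ and $I_3+3I_1+I_6$, with the last fibre at infinity. The quadratic twists by $t(t-4z)$ are K3 surfaces with fibres
$$
I_2^*+I_0^*+3I_2+I_4\qquad\text{and}\qquad I_3^*+I_0^*+3I_1+I_6.
$$
The zero section and the fibre components span $U\oplus D_6\oplus D_4\oplus A_1^3\oplus A_3$ and $U\oplus D_7\oplus D_4\oplus A_5$. These lattices have rank 18 and determinants $-512$ and $-96$, which proves (i).

The functions $f$ in \eqref{inner} are, up to algebraic multiples of $2\pi i$, the periods of \eqref{ell} along the cycle that vanishes at $t=0$. So \eqref{int} is a period of the twisted surface, over the torus swept out by this cycle above $|t|=\varepsilon$. The torus can be chosen to miss the zero section, and it misses the singular fibres. Changing $\varepsilon$ moves it off itself. This proves (ii).

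The $j$-invariant of \eqref{ell} is a fixed rational function $J$ of $16xt(1+t)$ or of $27xt/(1-t)^3$. Both have the critical value $-4x$, at $t=-\frac12$. Thus $J(-4x)$ is a branch value of the $j$-map, and the fibration determines $x$ up to finitely many choices. The $j$-invariant at the fibre $I_0^*$ then does the same for $z$. A K3 surface has finitely many elliptic fibrations up to automorphism \cite{sterk}, so it occurs at only finitely many points of $S$. The Torelli theorem now gives (iii).
\end{proof}

Let $K=\Q(\sqrt d)$, or $K=\Q\times\Q$ if $d=1$. By (i) and (ii), $T_\Q$ is the sum of a hyperbolic plane $\langle e,e'\rangle$ and $K$ with a multiple of its norm form. Hence, for a rational constant $c$,
$$
\Omega=(2\pi i)^2\,\Phi\cdot\bigl(e'+(\tau_1,\tau_2)-c\,\tau_1\tau_2\,e\bigr),
$$
with $\tau_1,\tau_2$ in the upper half-plane. The group $\mathrm{SO}(T_\C)$ is the image of $\mathrm{SL}_2\times\mathrm{SL}_2$, with one factor acting on each $\tau_i$. If $d>1$, Galois conjugation exchanges the factors, and the period map takes values in a Hilbert modular surface for $K$.

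Call a curve in $S$ \emph{modular} if $(\Omega,\delta)=0$ on it for some non-zero $\delta\in T$. For $d=1$ this means that the two elliptic curves are isogenous. For $d>1$ it means that the curve maps to a Hirzebruch--Zagier curve. A \emph{CM point} is a point with two independent such $\delta$; for $\cC$ this agrees with the earlier definition.

\begin{Theorem}\label{main}
Let $\Phi$ be any series in Table~\textup{\ref{table1}}.
\begin{enumerate}
\item[(a)] Let $Z\subset S$ be an irreducible algebraic curve; if $d=1$, assume that neither $\lambda_i$ is constant on $Z$. The least order of a linear differential equation with algebraic coefficients for $\Phi|_Z$ is three if $Z$ is modular, and four otherwise.
\item[(b)] Let $\Phi$ be $\cD$, $\cG$ or $\cH$. Then $\Phi$ is transcendental over every field $\C(x,z,f_1(X_1),\dots,f_m(X_m))$ in which the $f_i$ are holonomic functions of one variable and the $X_i$ are algebraic functions of $x,z$.
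\item[(c)] Every CM point is algebraic, and \eqref{pi} holds there with algebraic $\ell$ and $\gamma$. The CM points with $\gamma\ne0$ are dense in the domain of convergence, and so are the modular curves. Only finitely many CM points are rational.
\end{enumerate}
\end{Theorem}

On the curves excluded in (a) the order is plainly two.

\begin{proof}
(a) After passing to a finite cover of $Z$, the Zariski closure $M$ of the monodromy group on $T$ is connected. It is defined over $\Q$. By \cite[Section~4]{deligne} it is semisimple, and its invariants form a constant Hodge substructure. It is not trivial: otherwise $\tau_1,\tau_2$ would be single-valued maps from an algebraic curve to the half-plane, hence constant, contrary to (iii).

The Gauss--Manin connection has regular singularities. So the order we seek is the dimension of the span of the functions $(\Omega,\mu e)$ with $\mu\in M$. The space $V$ of vectors in $T_\C$ orthogonal to $\Omega$ along $Z$ is proper and stable under $M$. There are three possibilities for $M$.

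If $M=\mathrm{SO}_4$, then $T_\C$ is irreducible and $V=0$. The curve is not modular, and the order is four.

If $M=\mathrm{SO}_3$, it fixes a unique non-isotropic line, spanned by a rational vector $\delta$. A Hodge substructure of rank one has type $(1,1)$, so $Z$ is modular and $V=\C\delta$. The quotient $T_\C/V$ is irreducible, and $e\notin V$ because $e$ is isotropic. The order is three.

If $M$ is one of the factors $\mathrm{SL}_2$, then $d=1$, because $M$ is defined over $\Q$. One of the $\tau_i$ is then single-valued, hence constant. This case was excluded.

(b) We may assume that the $X_i$ are non-constant. Replace $S$ by a Zariski open subset of a finite cover on which the monodromy lies in $\mathrm{SO}(T)$, and on which each $X_i$ is regular and avoids the singular points of the equation for $f_i$. The group $G=\mathrm{PSO}(T)$ is simple over $\Q$, since $d>1$. There are only countably many modular curves, so the proof of (a) shows that $\pi_1(S)$ has Zariski dense image in $G$, and that $v\mapsto(\Omega,v)$ is injective.

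Let $N_i$ be the kernel of the action of $\pi_1(S)$ on the continuations of $f_i(X_i)$. It is normal and contains the loops in a level curve of $X_i$. The monodromy on that curve is infinite, as in (a). So the Zariski closure of the image of $N_i$ is a non-trivial normal $\Q$-subgroup of $G$, and hence is $G$. If two normal subgroups have dense images, then so does their intersection, because it contains their commutator. Therefore $N=\bigcap N_i$ has dense image.

Continuation along $N$ fixes the given field. If $\Phi$ were algebraic over that field, the orbit $Ne$ would be finite. The connected group $G$ would then fix the line $\C e$, which is false.

(c) By (iii) the CM points form a countable set. They are the points of maximal Picard number, so this set is stable under $\mathrm{Aut}(\C/\overline\Q)$, and they are algebraic. At such a point let $\delta_1,\delta_2\in T$ be independent divisor classes. Then $\Omega$, $2\pi i\delta_1$ and $2\pi i\delta_2$ form a basis of the Hodge subspace $F^1T_\C$, defined over $\overline\Q$ in de Rham cohomology. By Griffiths transversality,
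\begin{equation}\label{hodge}
\theta\Omega+\ell\,\Omega=2\pi i(\alpha_1\delta_1+\alpha_2\delta_2)
\end{equation}
with $\ell,\alpha_1,\alpha_2\in\overline\Q$. Pairing with $e$ gives \eqref{pi}.

By (iii) the period map is open, and rational positive planes are dense in the period domain. So the CM points are dense. So are the modular curves through them, which are algebraic because they are Noether--Lefschetz loci.

Pairing \eqref{hodge} with $\overline\Omega$ gives $\ell=-\theta\log(\Omega,\overline\Omega)$. Now $(\Omega,\overline\Omega)$ is a constant multiple of $|\Phi|^2y_1y_2$, where $y_i=\operatorname{Im}\tau_i$. Hence
$$
\frac\gamma\pi=\frac i2\,\Phi\cdot\Bigl(\frac{\theta\tau_1}{y_1}+\frac{\theta\tau_2}{y_2}\Bigr).
$$
If $y_2\,\theta\tau_1+y_1\,\theta\tau_2$ vanished on an open set, differentiation with respect to $\overline\tau_1$ and $\overline\tau_2$ would give $\theta\tau_1=\theta\tau_2=0$, contrary to (iii). So the right-hand side is non-zero on a dense open set.

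Finally, there are finitely many singular moduli of bounded degree. Up to isomorphism over $\C$, there are also finitely many K3 surfaces of Picard number 20 defined over $\Q$ \cite{shaf}. Each pair of moduli, and each K3 surface, occurs at finitely many points of $S$.
\end{proof}

\begin{Remark}
For $\cG$, real multiplication by $\sqrt2$ was discovered in \cite{saga}, where it was suggested that the factors are not expressible by ${}_2F_1$ functions. The derivation of series for $1/\pi$ from period relations at CM points goes back to the Chudnovskys \cite{chud}. For products of two modular curves, a general method was given by Wang and Yang~\cite{wy}.
\end{Remark}

\section{Summary and open questions}

Every series in Table~\ref{table1} factors, and it has a closed form in functions of one variable precisely when $d=1$. Each has infinitely many third-order specializations and infinitely many algebraic series for $1/\pi$.

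Two things are left undone. First, Theorem~\ref{main} shows that each series has finitely many rational CM points in $S$, but we have enumerated them only for $\cC$ and $\cA$.

Second, we do not know whether $\cC$ has a rational series for $1/\pi$ at a point without complex multiplication. Over a quadratic field it does, by an argument of the kind used by Wan \cite{wan}. Indeed, \eqref{line} at $(p,r)=(\frac12,\frac13)$ and \eqref{pfaff} give
$$
g\bigl(-\tfrac13\bigr)+g\bigl(\tfrac19\bigr)+\frac14=\frac{3\sqrt3}{8\pi F(-\frac13)F(\frac19)}.
$$
So \eqref{dC} at $(p,r)=(i/\sqrt3,\frac13)$ is a convergent series for $1/\pi$ with $x,z\in\Q(\sqrt{-3})$. The Legendre curve with parameter $\frac19$ has a non-integral $j$-invariant, and therefore no complex multiplication.

\end{document}
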